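# Bounds on the anomalous dimensions of the power corrections to the longitudinal and transverse structure functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic $Q^2$ dependence of the power corrections to the Nachtmann moments of $F_2$ and $F_L$ is studied in QCD with three colours and three massless flavours, including all operator mixing. For every even $n$, the lowest power of $\alpha_s(Q^2)$ allowed in the twist-4 term lies between $1/4$ and $1$. In the non-singlet channel the lower bound becomes $50/81$, which is sharp. As $n\to\infty$ the lowest twist-4 and twist-6 exponents tend to exactly $1$ and $0$. A renormalon-free part of the transverse twist-4 term is expressed as the scale derivative of a product of two currents. For every $n$ it contains an exponent between $0.93$ and $1$ with a non-vanishing tree-level coefficient. The effective anomalous dimensions obtained in moment fits are therefore not the asymptotic ones.

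## 1 Introduction

Power corrections to deep inelastic scattering measure correlations among the partons of the target. In the Operator Product Expansion (OPE) each power of $1/Q^2$ comes with a sum of powers of $\alpha_s(Q^2)$. Their exponents are eigenvalues of a mixing matrix whose size grows with the order $n$ of the moment.

Following Ji and Unrau [1], Ricco, Simula and Battaglieri [2] replaced each sum by a single term,

$$M_n^T=\mu_n^T(Q^2)+\sum_{\tau=4,6}a_n^{(\tau)}\left[\frac{\alpha_s(Q^2)}{\alpha_s(\mu^2)}\right]^{\gamma_n^{(\tau)}}\left(\frac{\mu^2}{Q^2}\right)^{\tau/2-1},\tag{1}$$

where $\mu_n^T$ is the leading twist. For $n=4,6,8$ their fits gave $\gamma_n^{(4)}=3.6$–$4.4$ and $\gamma_n^{(6)}=2.1$–$2.9$. They described the longitudinal channel with a renormalon model [3], in which the power terms have the twist-2 exponent. Eq. (1) was later applied to the CLAS data [4], and current global analyses still parametrise the higher twists phenomenologically [5].

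The tree-level twist-4 coefficients [6] and the one-loop kernels [7–9] are known. Results on the spectrum cover classes of four-parton operators [10], the non-singlet sector at $n=2$ [11], and a quark-gluon series with twist-2 anomalous dimensions [12]. Products of two operators are also expected to have additive dimensions at large spin [13]. To our knowledge, no lower bound valid for all $n$ has been given for the full problem with three colours. The difficulty is that the kernel of a repulsive parton pair tends to $-\infty$ with the spin.

In this paper we bound the *leading exponent* $\hat\gamma_n^{(\tau)}$, defined as the smallest one allowed at twist $\tau$ and spin $n$. For every even $n$ we prove

$$\tfrac14\le\hat\gamma_n^{(4)}<1,\qquad \tfrac{50}{81}\le\hat\gamma_n^{(4),NS}<1,\qquad 0.93<\hat\gamma_n^{(4),LR}<1.\tag{2}$$

Here $NS$ denotes the flavour non-singlet part, which includes the proton-neutron difference, and $LR$ the interference of the left- and right-handed currents. At each even twist $\tau\ge6$ we prove

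$$-C(\tau)\le\hat\gamma_n^{(\tau)}\le\tfrac19,\tag{3}$$

with $C(\tau)$ independent of $n$. Finally, we prove

$$\lim_{n\to\infty}\hat\gamma_n^{(4)}=1,\qquad\lim_{n\to\infty}\hat\gamma_n^{(6)}=0.\tag{4}$$

Section 2 collects the known input and Section 3 removes the difficulty just mentioned. The twist-4 lower bounds, the upper bounds and the limits are derived in Sections 4, 5 and 6. Section 7 compares the results with the fits.

## 2 The Operator Product Expansion and the One-Loop Kernels

The Nachtmann moments $M_n^T$ of $F_2$ and $M_n^L$ of $F_L$ contain only symmetric traceless operators of spin $n$ [14]. Total derivatives do not contribute, so we use conformal primaries with the quantum numbers of two electromagnetic currents.

We multiply each operator made of $L$ fields by $g^{L-2}$. The coefficient functions and the mixing matrix are then power series in $\alpha_s$. One-loop mixing cannot decrease $L$ [8], so the exponents come from the diagonal blocks,

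$$\mu^2\frac{dO}{d\mu^2}=-\frac{\alpha_s}{4\pi}\Big[H+\tfrac12(L-2)\beta_0\Big]O,\qquad\beta_0=9.$$

An eigenvalue $E$ of the Hermitian operator $H$ gives the exponent

$$\gamma=e/\beta_0,\qquad e=E+\tfrac12(L-2)\beta_0.\tag{5}$$

Higher orders add only non-negative integer powers of $\alpha_s$ and $\ln\alpha_s$. Up to such logarithms, the twist-$\tau$ terms of both $M_n^T$ and $M_n^L$ are thus $O(\alpha_s^{\hat\gamma}/Q^{\tau-2})$, with $\hat\gamma=\hat\gamma_n^{(\tau)}$, for any target.

Consider two partons with helicities $\lambda_i,\lambda_j$ and colour generators $T_i,T_j$. Their conformal multiplets are labelled by the angular momentum $\ell\ge\delta\equiv|\lambda_i-\lambda_j|$. At any twist, the kernels of Refs. [7–9] have the partial-wave form (cf. Ref. [15])

$$H=\sum_{i<j}H_{ij}-\sum_ib_i,\qquad H_{ij}=-T_i\!\cdot\!T_j\,h_\delta(\ell)+C^u_{ij}\,x_\delta(\ell)+A_{ij},\tag{6}$$

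$$h_\delta=2(S_{\ell+\delta}+S_{\ell-\delta}),\qquad x_\delta=2(-1)^{\ell-\delta}\frac{(2\delta-1)!\,(\ell-\delta)!}{(\ell+\delta)!}.$$

Here $S_k=\sum_{r=1}^k1/r$, $b_q=2$ and $b_g=9/2$. The other terms are as follows.

- For $qg$ in the colour states $3,\bar6,15$ one has $T\!\cdot\!T=-\frac32,-\frac12,\frac12$ and $C^u=-\frac16,-\frac12,\frac12$.
- For $gg$ in the states $1,8_s,8_a,10,27$ one has $T\!\cdot\!T=-3,-\frac32,-\frac32,0,1$. For opposite helicities $C^u=\eta\,T\!\cdot\!T$, where $\eta=\pm1$ is the symmetry of the colour state. For equal-helicity gluons and for two fermions the $C^u$ term is absent.
- The annihilation term $A_{ij}$ acts only on opposite-helicity, flavour-singlet pairs. It contains a positive diagonal entry for colour-octet $q\bar q$ at $\ell=1$. For $\ell\ge2$ it contains $q\bar q\leftrightarrow gg$ entries $\nu$, with

$$\nu^2=\frac{16\,c}{(\ell-1)(\ell+2)}\left[1+\frac{2\eta(-1)^\ell}{\ell(\ell+1)}\right]^2,\qquad c=1,\tfrac5{16},\tfrac9{16}\ \text{ for }1,8_s,8_a.\tag{7}$$

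For two partons, Eq. (6) gives the unpolarised and polarised twist-2 anomalous dimensions. For three it reproduces the familiar twist-3 values $e=77/9$ and $55/9$.

We take the component of each operator with all indices along a light-like direction. Its collinear twist (dimension minus spin projection) is $\tau$, and its spin under the collinear conformal group $SL(2,\mathbb R)$ is $J=n+\tau/2$. At fixed $\tau$ each parton belongs to one of finitely many $SL(2,\mathbb R)$ representations, with spins $j\ge\frac12$.

## 3 The Logarithmic Interaction as a Sum of Squares

We realise each representation on $L^2(\mathbb R_+,dx)$, where $x$ is the light-cone momentum, and define the contractions

$$(B_\kappa\phi)(x)=\Big(\frac{x}{x+\kappa}\Big)^{j-1/2}\phi(x+\kappa),\qquad\kappa>0.$$

For a pair of partons let

$$\hat h_{12}=2\int_0^\infty\frac{d\kappa}{\kappa}\big(B^{(1)}_\kappa-B^{(2)}_\kappa\big)^\dagger\big(B^{(1)}_\kappa-B^{(2)}_\kappa\big).\tag{8}$$

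On $x_1^{j_1-1/2}x_2^{j_2-1/2}P(x_1,x_2)$, with $\bar\alpha=1-\alpha$, this operator replaces $P$ by

$$2\int_0^1\frac{d\alpha}{\alpha}\,\bar\alpha^{2j_1-1}\big[P(x_1,x_2)-P(\bar\alpha x_1,x_2+\alpha x_1)\big]+(1\leftrightarrow2).$$

At fixed $x_1+x_2$ it is symmetric and does not raise the degree $l$ of a polynomial. It is therefore diagonal on the Jacobi polynomials, which have pair spin $J_{12}=j_1+j_2+l$. The leading coefficient gives the eigenvalue

$$\hat h_{12}=2\big(S_{2j_1+l-1}+S_{2j_2+l-1}\big)-c_1-c_2,\qquad c_i\equiv2S_{2j_i-1}.\tag{9}$$

On colour singlets $\sum_iT_i=0$, and Eq. (8) yields

$$W\equiv-\sum_{i<j}T_i\!\cdot\!T_j\,\hat h_{ij}=2\int_0^\infty\frac{d\kappa}{\kappa}\,\rho_\kappa^{a\dagger}\rho^a_\kappa\ge0,\qquad\rho^a_\kappa=\sum_iT_i^aB^{(i)}_\kappa.\tag{10}$$

A similar sum of squares is known in the $SU(1,1)$ sectors of $\mathcal N=4$ Yang–Mills theory [16].

A conformal generator that raises the collinear twist by $k$ changes the spin by at most $k/2$. Hence $|J_{ij}-\ell-1|\le\tau/2$, and comparison of Eqs. (6) and (9) gives

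$$H_{ij}=-T_i\!\cdot\!T_j\,(\hat h_{ij}+c_i+c_j)+K_{ij},\qquad K_{ij}=O(1/J_{ij}).\tag{11}$$

At fixed twist $H-W$ is therefore bounded, which proves the lower bound in Eq. (3).

## 4 Lower Bounds on the Twist-4 Exponents

Twist-4 primaries of spin $n$ contain either four or three partons.

### 4.1 Four partons

These operators are quasipartonic, i.e. $j_i=|\lambda_i|+\frac12$ and $J_{ij}=\ell+1$. Then

$$h_\delta=\hat h_{ij}+c_i+c_j-w(\ell),\qquad w=h_{\delta'}-h_\delta,\qquad\delta'=\big||\lambda_i|-|\lambda_j|\big|.\tag{12}$$

The function $w$ vanishes unless the helicities have opposite signs. In that case it is positive and decreasing, with maxima $1,\frac43,\frac{11}6$ for $qq$, $qg$, $gg$. It follows that

$$H=W+\sum_im_i+\sum_{i<j}R_{ij},\qquad R_{ij}=T_i\!\cdot\!T_j\,w+C^u_{ij}x_\delta+A_{ij},\tag{13}$$

with $m_q=\frac23$ and $m_g=\frac92$.

We drop $W$ and use bounds $R_{ij}\ge-U_{ij}$, where $U_{ij}$ acts only on colour and flavour. For equal signs we take $U=0$, except $U_{qg}=\frac12$. For opposite signs we take

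$$\begin{aligned}U_{qq}&=\tfrac23P_{\bar3},&U_{q\bar q}&=\tfrac43P_1+F\,(y_1P_1+y_8P_8),\\U_{qg}&=\tfrac{19}9P_3+P_{\bar6},&U_{gg}&=u_1P_1+u_sP_{8_s}+u_aP_{8_a}.\end{aligned}\tag{14}$$

The $P$'s are colour projectors and $F$ is the flavour-singlet projector. The annihilation entries are controlled by

$$\nu\big(|q\bar q\rangle\langle gg|+{\rm h.c.}\big)\ge-\sigma\,|gg\rangle\langle gg|-\frac{\nu^2}{\sigma}|q\bar q\rangle\langle q\bar q|,\qquad\sigma>0.\tag{15}$$

At $\ell=2$ the diagonal $gg$ entries of $R$ in the states $1,8_s,8_a$ are $-7,-\frac72,-2$, and $\nu^2=\frac{64}9,\frac{20}9,1$. Thus Eq. (14) is valid at $\ell=2$ if

$$y_1\ge\frac{64}{9(u_1-7)}-\frac89,\qquad y_8\ge\frac{20}{9(u_s-7/2)}+\frac1{u_a-2}.$$

We use two admissible choices.

| Set | $u_1$ | $u_s$ | $u_a$ | $y_1$ | $y_8$ |
|---|---|---|---|---|---|
| I (any flavour) | 9.4 | 5.1 | 3.4 | 2.11 | 2.11 |
| II (non-singlet) | 9.8 | 9 | 4.5 | 1.66 | 0.81 |

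Both also work for $\ell\ge3$, where the three entries are at least $-2.6,-1.3,-1.3$ and $\nu^2\le2.2,\,0.7,\,1.3$.

The bound is now diagonal in the parton species. The total helicity vanishes, so two partons (1 and 2) have positive helicity and two (3 and 4) negative. There are three cases.

**Four quarks.** We first omit the $F$ terms. Two rank-one projectors with overlap $o$ obey $P+P'\le1+|o|$.

If the two bilinears have the same chirality, the four opposite-helicity pairs are all $q\bar q$. The two colour-singlet pairings have overlap $\frac13$, so $H\ge\frac83-\frac43\cdot\frac83=-\frac89$.

If the chiralities differ, each parton has one quark and one antiquark partner. The corresponding colour states $1$ and $\bar3$ have squared overlap $\frac13$, so

$$H\ge\tfrac83-2\big\|\tfrac43P_1+\tfrac23P_{\bar3}\big\|=\tfrac23-2\sqrt{\tfrac{11}{27}}>-0.61.\tag{16}$$

We now restore $F$. Flavour projectors sharing a parton have overlap $\frac13$, so $\sum F\le\frac83$. Set I then gives $H>-6.52$.

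On non-singlet states $F_{13}F_{24}=F_{14}F_{23}=0$. The Gram matrix of the four ranges then gives $\sum F\le1+\frac23$ and $\sum FP_1\le1+\frac29$. Set II therefore gives

$$H\ge-\tfrac89-\tfrac53y_8-\tfrac{11}9(y_1-y_8)>-3.28.$$

**Quark, antiquark and two gluons.** We use the colour basis in which $gg$ is in $1,8_s,8_a$. The states in which the quark and its opposite-helicity gluon form a $3$ or a $\bar6$ are, respectively,

$$t=(\sqrt2,\sqrt5,3)/4,\qquad s=(\sqrt2,-\sqrt5,1)/\sqrt8.$$

The two opposite-helicity $qg$ pairs contribute $\frac{38}9tt^T+2ss^T$, and the two equal-helicity ones contribute $1$. Apart from the $F$ term we get $H\ge\frac{28}3-\|G\|$, with

$$G={\rm diag}\big(\tfrac43+u_1,u_s,u_a\big)+\frac1{72}\begin{pmatrix}74&\sqrt{10}&75\sqrt2\\\sqrt{10}&185&39\sqrt5\\75\sqrt2&39\sqrt5&189\end{pmatrix}.$$

A non-negative matrix with $Gv\le kv$ for a positive vector $v$ has spectral radius at most $k$. For set I we take $v=(1,1,1)$ and $k=13.28$. Including the $F$ term, this gives $H>-6.06$. On non-singlet states $F=0$, and for set II the vector $v=(1,0.42,0.36)$ allows $k=12.73$. Thus $H>-3.4$.

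**Four gluons.** This case is a flavour singlet. Of the eight colour singlets, two are odd under colour conjugation, and on them $\sum U\le2(u_s+u_a)=17$.

In the even sector, $U_{13}+U_{24}=2D$ with $D={\rm diag}(u_1,u_s,u_a)$ on the normalised tensors $\delta\delta$, $dd$, $ff$. It vanishes on their orthogonal complement. The operator $U_{14}+U_{23}$ is its image under $3\leftrightarrow4$. The matrix elements of this transposition between the three tensors are

$$Z_{11}=\tfrac18,\quad Z_{ss}=-\tfrac3{10},\quad Z_{aa}=\tfrac12,\quad|Z_{1s}|=|Z_{1a}|=\tfrac1{\sqrt8},\quad|Z_{sa}|=\tfrac12.$$

The non-zero eigenvalues of $\sum U$ are those of $2(1\pm Z)D$. We replace the entries by their moduli and take $v=(1,0.52,0.65)$ for the upper sign and $v=(1,0.8,0.6)$ for the lower one. Both allow $k=24.75$, so $H\ge18-24.75=-\frac{27}4$.

Altogether, four-parton operators have $e=E+9\ge\frac94$, and $e>5.6>\frac{50}9$ in the non-singlet channel.

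### 4.2 Three partons

The conformal group commutes with a group $U(3)$ acting on the parton labels [17]. Three-parton multiplets of given helicities correspond to vectors of weight $(2\lambda_1,2\lambda_2,2\lambda_3)$ in an irreducible representation $(p,r,-q)$. Their lowest collinear twist is $3+|r|$, and $\ell_{ij}$ is the spin of the $SU(2)$ subgroup acting on $i,j$.

Multiplying the representation by $\det^{-r}$ changes neither the $\ell_{ij}$ nor the helicity differences. We may therefore use the quasipartonic relation (12) with the shifted helicities $\lambda_i-r/2$.

At twist 4 and spin $n$ the representation is $(n+1,1,-n)$ or its conjugate. Let partons 1, 2, 3 be the antiquark, gluon and quark, with helicities $(-\frac12,1,\frac12)$. The other assignments follow by $C$ and $P$, and every non-singlet eigenvalue occurs with either sign of $C$ and $P$. The shifted spins are $j=(\frac32,1,\frac12)$, and the primaries have polynomial degree $N=n-1$. Without $A_{ij}$,

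$$e=W+6-\tfrac32w(\ell_{12})-\tfrac16\big[x_{3/2}(\ell_{12})+x_{1/2}(\ell_{23})\big]\ge\tfrac{32}9.\tag{17}$$

Eq. (8) implies $\hat h_{13}\le2(\hat h_{12}+\hat h_{23})$, so that

$$W=\tfrac32(\hat h_{12}+\hat h_{23})-\tfrac16\hat h_{13}\ge\tfrac76(\hat h_{12}+\hat h_{23}).$$

Let $p_{ij}$ project on the unique primary in which the pair has its lowest spin. Above the lowest spin one has $\hat h_{12}\ge\frac53$, $w\le\frac12$ and $\hat h_{23}\ge3$. Therefore $e\ge\frac{32}9+3(2-p_{12}-p_{23})$.

These two primaries are Jacobi polynomials in $x_3$ and in $x_1$. Projecting each on the other and comparing leading coefficients gives the squared overlap

$$\frac{(2j_1)_N(2j_3)_N}{(2j_1+2j_2)_N(2j_2+2j_3)_N}=\frac{N!}{(5)_N},\tag{18}$$

where $(a)_N$ is the rising factorial. For $n\ge4$ this is at most $\frac1{35}$, whence $e>6$.

For $n=2$ there are two primaries, and

$$e=\tfrac{32}9+\tfrac{35}9(1-p_{12})+5(1-p_{23})-\tfrac49(1-p_{13}).$$

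Eq. (18) and its permutations give the squared overlaps $\frac15,\frac1{10},\frac12$ for $(12,23)$, $(12,13)$, $(23,13)$. The eigenvalues are $\frac{50}9$ and $10$, in agreement with Refs. [12,18]. This proves the non-singlet lower bound in Eq. (2), with equality exactly at $n=2$.

In the singlet channel we add three-gluon operators. Each pair has $\ell\ge1$ and $h_\delta\ge4$, and at most two pairs have opposite helicities. Without $A_{ij}$ this gives $e\ge18-\frac32-9=7.5$.

For octet pairs the two entries (7) obey $\sum\nu^2\le\frac{29}9$. Eq. (15) with $\sigma=2.6$ lowers the $\bar qgq$ bound by at most $1.24$ and the $ggg$ bound by at most $5.2$. Hence $e\ge2.3>\frac94$, which completes the first lower bound in Eq. (2).

### 4.3 Other quantum numbers

Section 6 requires one further estimate. Every colour-singlet operator of collinear twist $t\le4$ satisfies

$$e\ge-\tfrac12(t-2)\beta_0.\tag{19}$$

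- **Two partons.** Twist-2 anomalous dimensions are non-negative. The only other multiplets are the (pseudo)scalar densities, with $t=3$ and $e=-4$, and $G^2$, $G\tilde G$, with $t=4$ and $e=-9$.
- **Three partons.** Here $|r|\le1$. For $\bar qgq$, Eq. (12) gives $h_\delta\ge\hat h+2$ on the $qg$ pairs and $h_\delta\le\hat h+6$ on the $q\bar q$ pair. Hence $e\ge\frac13-1.24$. The three-gluon bound above holds for all helicities, and three quarks have $e\ge-\frac32$ because $h_\delta\ge0$.
- **Four partons.** The case $g^+g^+g^-g^-$ has been treated. In all other cases, adding the norms of the $U_{ij}$ of set I gives $E>-12$, i.e. $e>-3$.

## 5 Quark-Quark Correlations in the Transverse Channel

The three-flavour charge matrix is traceless. The product $J^LJ^R$ of the two chiral parts of the current therefore belongs to the $(8,8)$ representation of $SU(3)_L\times SU(3)_R$. No twist-2 operator has these quantum numbers, so this part of the moments is free of leading-twist renormalon ambiguities. It has both flavour-singlet and non-singlet components.

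At twist 4 it involves only four distinguishable fields, which we relabel $(1,2,3,4)=(q_L,\bar q_L,q_R,\bar q_R)$. They cannot annihilate, so Eq. (16) gives $\hat\gamma_n^{(4),LR}>1-0.61/9>0.93$.

Let $v_n$ be the primary that equals $2J^L_+(i\partial_+)^{n-2}J^R_+$ up to total derivatives. The currents have no anomalous dimension, so

$$Hv_n=T_1\!\cdot\!T_3\,(h_{14}+h_{23}-h_{13}-h_{24})\,v_n,\tag{20}$$

where $h_{ij}$ is $h_\delta$ for that pair. Both bilinears on the right are colour octets, and therefore $\langle v_n|H|v_n\rangle=0$.

The vector (20) is not zero. The orbital wave function has definite symmetry under $1\leftrightarrow2$, so by Eq. (12) the bracket has expectation value $\langle w_{13}+w_{24}\rangle>0$.

Expand $v_n=\sum_kv_{n,k}$ in eigenvectors of $H$. This spectral distribution has zero mean and positive variance. Hence **some component $v_{n,k}\ne0$ has $E_k<0$**, which proves all three upper bounds in Eq. (2).

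The same colour argument applies to primaries built from the densities $\bar q_Lq_R$ and $\bar q_Rq_L$. They exist for every even $n$ and every even $\tau\ge6$, and have $\langle H\rangle=-8$. This proves the upper bound in Eq. (3).

We now show that the components with $E_k<0$ occur in $F_2$. The argument uses the proportionality between the contribution of a double-trace operator and its anomalous dimension, known from conformal theories [19].

At tree level each photon vertex is adjacent to an external collinear spinor, so $LR$ does not contribute to $F_L$ [6]. Write its twist-4 contribution to $M_n^T$ as $m_n/Q^2$. Omitting trace terms, the forward Compton amplitude then contains

$$\frac{8m_n(2p\cdot q)^{n-2}}{Q^{2n}}\left[p_\mu p_\nu-(p_\mu q_\nu+q_\mu p_\nu)\frac{p\cdot q}{q^2}+g_{\mu\nu}\frac{(p\cdot q)^2}{q^2}\right].\tag{21}$$

We extract the logarithm of its Fourier transform. Since $i\int d^4x\,e^{iqx}\ln(-x^2)=-16\pi^2/Q^4$, the first term alone gives

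$$-\frac{m_n}{2\pi^2(n-1)}\,\ln(-x^2)\;p_\mu p_\nu\frac{(ip\cdot x)^{n-2}}{(n-2)!}.\tag{22}$$

The relative weights of the three terms follow by applying

$$p_\mu p_\nu\,\partial^2(p\cdot\partial)^{n-2},\qquad-(p_\mu\partial_\nu+p_\nu\partial_\mu)(p\cdot\partial)^{n-1},\qquad g_{\mu\nu}(p\cdot\partial)^n$$

to $(x^2)^{n-1}$ at $p^2=0$. They are $n:-(n-1):0$, so the full logarithm is $1/n$ times (22).

The same logarithm is fixed by the renormalisation group. Define $\langle p|v_n(\mu)|p\rangle=\varphi_n(\mu)\,p_+^n$. At order $g^0$ the $LR$ product is its Taylor series, which contains $\varphi_n\,p_\mu p_\nu(ip\cdot x)^{n-2}/(n-2)!$. The product is independent of $\mu$, so at order $g^2$ the coefficient $\varphi_n$ is accompanied by $-\ln(-x^2\mu^2)\,d\varphi_n/d\ln\mu^2$. Equating the two logarithms gives, at leading-logarithmic accuracy,

$$\boxed{M_n^{T,LR}(Q^2)=\frac{2\pi^2n(n-1)}{Q^2}\,\frac{d\varphi_n(Q)}{d\ln Q^2}.}\tag{23}$$

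In terms of the matrix elements $\varphi_{n,k}$ of $v_{n,k}$, this reads

$$M_n^{T,LR}=-\frac{\pi n(n-1)\,\alpha_s(Q^2)}{2Q^2}\sum_kE_k\,\varphi_{n,k}(\mu)\left[\frac{\alpha_s(Q^2)}{\alpha_s(\mu^2)}\right]^{E_k/\beta_0}.$$

Every transverse moment therefore contains an operator with exponent in $(0.93,1)$ and a non-zero tree-level coefficient.

As a check, at $n=2$ Eq. (20) gives $Hv_2=4J^{L,a}_+J^{R,a}_+$, where $J^a$ denotes a colour-octet current. Hence $m_2\,p_+^2=-g^2\langle J_+^{L,a}J_+^{R,a}\rangle$. This is the $LR$ part of the known term $\frac12g^2\langle(J_+^{R,a}-J_+^{L,a})^2\rangle$ [6,20].

## 6 The Limit of Large $n$

We show that states with bounded $E$ and large spin split into colour-singlet clusters. The method adapts the geometric treatment of the $N$-body Schrödinger problem [21].

All operators below that refer to a set $A$ of partons commute with its total momentum $X_A$ and with rescalings. They act on wave functions of the momentum fractions, and "compact" refers to this action. On this space the spin $J_A$ has a discrete spectrum with finite multiplicities, so the $K_{ij}$ of Eq. (11) are compact. Let $\Pi_A$ project on colour singlets with the correct statistics and $J_A\le J_0$.

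### 6.1 Decoupling of singlet clusters

*For disjoint sets $A,B$ and $H_{AB}=\sum_{i\in A,\,k\in B}H_{ik}$, the operator $H_{AB}\Pi_A\Pi_B$ is compact.*

The range of $\Pi_A$ is spanned by finitely many functions $\psi_A$, each a polynomial times $\prod x_i^{j_i-1/2}$. Set $X_A=\xi$ and $X_B=1-\xi$. It suffices to show that $f(\xi)\mapsto H_{AB}\,f\psi_A\psi_B$ is compact.

By colour neutrality, the first term of Eq. (11) sums to

$$2\int\frac{d\kappa}{\kappa}\big(\rho_A^\dagger\rho_B+\rho_B^\dagger\rho_A\big).$$

The operator $B_\kappa^{(i)}$ shifts $x_i$ by $\kappa$ in the polynomial. Its adjoint shifts by $-\kappa$ and multiplies by $\theta(x_i-\kappa)(1-\kappa/x_i)^{2j_i-1}$. Either changes the wave function by $O(\sqrt{\kappa/X})$ in norm, where $X$ is the larger of the initial and final cluster momenta. The unchanged parts cancel in $\rho$ because the cluster is neutral.

The vector-valued kernel for $\xi\to\xi'=\xi+\kappa$ thus has norm at most $C/\sqrt{\xi'(1-\xi)}$. It is Hilbert–Schmidt, because

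$$\int_{0<\xi<\xi'<1}\frac{d\xi\,d\xi'}{\xi'(1-\xi)}=\frac{\pi^2}6.$$

The opposite momentum transfer is treated in the same way.

Each $K_{ik}$ is a norm limit of operators with bounded kernels. Such an operator transfers a momentum $|\kappa|<x_i+x_k$ with amplitude at most $C/(x_i+x_k)$. Its squared Hilbert–Schmidt norm on our states is at most

$$C\int d\xi\,\Big\langle\frac1{x_i+x_k}\Big\rangle\le C\int d\xi\,\big\langle(x_ix_k)^{-1/2}\big\rangle\le C'\int_0^1\frac{d\xi}{\sqrt{\xi(1-\xi)}}<\infty.$$

This proves the statement.

### 6.2 Formation of clusters

Let $\psi_n$ be normalised eigenvectors at fixed $\tau$ and $L$, with $n\to\infty$ and $E_n\to E$. They tend weakly to zero, and $\langle W\rangle$ is bounded by Eq. (11).

Let $W_1$ be $W$ with every $j_i$ replaced by 1. Then $\langle W_1\rangle$ is also bounded, because

$$\int\frac{d\kappa}{\kappa}\big\|(B_\kappa^{[j]}-B_\kappa^{[1]})\phi\big\|^2=\|\phi\|^2\int_0^1\frac{d\alpha}{\alpha}\big(\bar\alpha^{j-1/2}-\bar\alpha^{1/2}\big)^2<\infty.$$

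We introduce coherent states $\langle x|z\rangle=2y\sqrt x\,e^{-i\bar zx}$, with $z=s+iy$ in the upper half-plane. They resolve the identity with the measure $ds\,dy/(4\pi y^2)$. Write ${\rm Op}(\Phi)=\int\Phi\,|z_1\dots z_L\rangle\langle z_1\dots z_L|$, and let $d_{ij}$ be the hyperbolic distance. Define

$$V=-\sum_{i<j}T_i\!\cdot\!T_j\,\ln\cosh^2\frac{d_{ij}}2=\int_0^\infty\frac{d\kappa}{\kappa}\Big|\sum_iT_i\,e^{i\kappa z_i}\Big|^2\ge0.$$

For $j=1$ one has $B_\kappa|z\rangle=e^{-i\kappa\bar z}|z\rangle$ and $\int(d\kappa/\kappa)[B_\kappa,B_\kappa^\dagger]=1$. Hence

$${\rm Op}(V)=\tfrac12W_1+\sum_iT_i^2,\tag{24}$$

and the mean of $V$ is bounded.

Let $\chi_A$ be the indicator of the event that all distances within $A$ are below some $r$. These configurations have finite volume modulo translations and dilatations. The trace of ${\rm Op}(\chi_A)$ is at most $C\int dy\,y^{2|A|-2}e^{-cy}$, so this operator is compact. In particular, the probability in $\psi_n$ that all $L$ partons stay close tends to zero.

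Along a subsequence, the distributions of the $d_{ij}$ converge on a product of intervals $[0,\infty]$. In the limit, finite distance is an equivalence relation. Thus there are a partition into $m\ge2$ clusters, numbers $r,\epsilon>0$ and a sequence $D_n\to\infty$ such that the event

$$\Omega_n=\{d_{ij}<r\text{ within clusters},\ d_{ij}>D_n\text{ between clusters}\}$$

has probability at least $\epsilon$. Put $\phi_n={\rm Op}(1_{\Omega_n})\psi_n$. Then $\langle\psi_n|\phi_n\rangle\ge\epsilon$, and $\phi_n$ has the correct statistics within each cluster. It has three further properties.

i) The component with $J_A>J_0$ tends to zero as $J_0\to\infty$, uniformly in $n$. Indeed, $\|P\phi_n\|^2\le\|P\,{\rm Op}(1_{\Omega_n})P\|$ for any projector $P$, and ${\rm Op}(1_{\Omega_n})\le{\rm Op}(\chi_A)$, which is compact.

ii) For different clusters $A,B$, the component with $J_{A\cup B}$ below any fixed value tends to zero. This follows from the same inequality, since the projector has finite rank and ${\rm Op}(1_{d_{ik}>D_n})\to0$ strongly.

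iii) The component in which $A$ carries colour tends to zero. In particular, no cluster is a single parton.

To prove iii), map the half-plane to the unit disc with one parton of $A$ at the origin. In disc coordinates $V=\sum_{k\ge1}|\sum_iT_i\zeta_i^k|^2/k$. For an analytic function $f=\sum f_k\zeta^k$, the Cauchy–Schwarz inequality gives, on colour singlets,

$$\Big|\sum_iT_if(\zeta_i)\Big|^2\le\mathcal D(f)\,V,\qquad\mathcal D(f)=\sum_kk|f_k|^2=\frac1\pi\int|f'|^2d^2\zeta.$$

Choose

$$f(\zeta)=\prod_{i\notin A}\left[1-\frac{\ln(1-\bar\zeta_i\zeta)}{\ln(1-|\zeta_i|^2)}\right].$$

On $\Omega_n$ each factor is uniformly bounded and has $\mathcal D=1/|\ln(1-|\zeta_i|^2)|=O(1/D_n)$. Hence $\mathcal D(f)=O(1/D_n)$. Moreover $f$ vanishes at the partons outside $A$ and equals $1+O(1/D_n)$ at those inside. It follows that $(\sum_{i\in A}T_i)^2\le C(V+1)/D_n$ on $\Omega_n$, and Eq. (24) gives iii).

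### 6.3 The limiting exponents

Write $H=\sum_AH_A+\sum_{A<B}H_{AB}$. By i) and iii) we can fix $J_0$ so that $|\langle\psi_n|\prod_A\Pi_A|\phi_n\rangle|\ge\epsilon/2$ for large $n$.

The product of projectors is a finite sum of projectors on which every cluster has a definite eigenvalue $E_A$ and collinear twist $t_A$. For one of them, $\Pi$, the overlap $\langle\psi_n|\Pi|\phi_n\rangle$ stays away from zero along a subsequence. Section 6.1 and property ii) give

$$\Big(E_n-\sum_AE_A\Big)\langle\psi_n|\Pi|\phi_n\rangle=\sum_{A<B}\langle\psi_n|H_{AB}\Pi|\phi_n\rangle\to0.$$

Thus $E=\sum_AE_A$. In terms of Eq. (5),

$$e=\sum_Ae_A+(m-1)\beta_0,\qquad\sum_At_A=\tau.$$

For $\tau=4$ or $6$ every cluster has $t_A\le4$, and Eq. (19) yields

$$e/\beta_0\ge2m-1-\tau/2\ge3-\tau/2.\tag{25}$$

The sequences $\hat\gamma_n^{(4)}$ and $\hat\gamma_n^{(6)}$ are bounded, so all their limit points obey Eq. (25). At twist 4, the bound $\hat\gamma_n^{(4)}<1$ then gives the limit 1.

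At twist 6, consider the primaries $G\tilde G\,\partial_+^{n-1}(\bar q\gamma_+\gamma_5\lambda^3q)$, which have even charge conjugation and natural parity. The two factors have $E=-\beta_0$ and $E=0$. By Section 6.1, $\langle H\rangle\to-\beta_0$ on these states, so $\limsup\hat\gamma_n^{(6)}\le0$. This completes the proof of Eq. (4).

## 7 Conclusions

We have bounded the leading exponents of the power corrections for all moments, without a large-$N_c$ or large-$\beta_0$ approximation. The consequences for moment analyses are the following.

- The twist-4 terms of $Q^2M_n^T$ and $Q^2M_n^L$ vanish asymptotically, for every $n$ and every target.
- The fitted exponents of Ref. [2], about $4$ and $2.5$, are far above the leading QCD exponents, which are at most $1$ and $1/9$. Eq. (1) with these values interpolates the data in the fitted range but does not give the asymptotic law.
- The renormalon model assigns the twist-2 exponent $\frac4{27}\big[4S_n-3-\frac2{n(n+1)}\big]$ to the non-singlet power terms. At $n=2$ this is $32/81<50/81$, so in both channels the model falls more slowly than any non-singlet twist-4 term can. For $n\ge6$ it exceeds 1, so the model falls faster than the quark-quark term found in Section 5.

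The analysis has three limitations.

i) No data have been refitted and no hadronic matrix element has been computed. A leading exponent dominates only if its matrix element is non-zero. At large $n$ this may require very large $Q^2$, and the limit $x\to1$ at fixed $Q^2$ [22] is a different problem.

ii) A non-zero Wilson coefficient has been established only for the transverse twist-4 terms of Section 5.

iii) The numerical constants refer to three massless flavours, and $1/4$ and $0.93$ are not claimed to be optimal.

Eq. (23) offers a way to address the first point. Its operators cannot mix with lower-dimensional ones in a regularisation that respects chiral symmetry, which makes them natural candidates for a lattice calculation.

## References

[1] X. Ji and P. Unrau, Phys. Rev. D52 (1995) 72.

[2] G. Ricco, S. Simula and M. Battaglieri, Nucl. Phys. B555 (1999) 306, hep-ph/9901360.

[3] M. Dasgupta and B.R. Webber, Phys. Lett. B382 (1996) 273.

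[4] M. Osipenko et al., Phys. Rev. D67 (2003) 092001.

[5] C. Cocuzza, W. Melnitchouk, N. Sato and A.W. Thomas, arXiv:2605.00666; A. Accardi et al., arXiv:2605.31424; W. Melnitchouk, arXiv:2609.19620.

[6] E.V. Shuryak and A.I. Vainshtein, Nucl. Phys. B199 (1982) 451; R.L. Jaffe and M. Soldate, Phys. Rev. D26 (1982) 49; R.K. Ellis, W. Furmanski and R. Petronzio, Nucl. Phys. B212 (1983) 29.

[7] A.P. Bukhvostov, G.V. Frolov, L.N. Lipatov and E.A. Kuraev, Nucl. Phys. B258 (1985) 601.

[8] V.M. Braun, A.N. Manashov and J. Rohrwild, arXiv:0908.1684; Y. Ji and A.V. Belitsky, Nucl. Phys. B894 (2015) 161.

[9] N. Beisert, G. Ferretti, R. Heise and K. Zarembo, hep-th/0412029.

[10] S. Gottlieb, Nucl. Phys. B139 (1978) 125; M. Okawa, Nucl. Phys. B172 (1980) 481; A.P. Bukhvostov and G.V. Frolov, Sov. J. Nucl. Phys. 45 (1987) 704.

[11] M.J. Glatzmaier, S. Mantry and M.J. Ramsey-Musolf, arXiv:1208.2998.

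[12] V.M. Braun and A.N. Manashov, arXiv:1111.6765.

[13] C.G. Callan and D.J. Gross, Phys. Rev. D8 (1973) 4383; S.E. Derkachov and A.N. Manashov, Nucl. Phys. B455 (1995) 685; L.F. Alday and J. Maldacena, JHEP 11 (2007) 019; A.L. Fitzpatrick, J. Kaplan, D. Poland and D. Simmons-Duffin, JHEP 12 (2013) 004; Z. Komargodski and A. Zhiboedov, JHEP 11 (2013) 140.

[14] O. Nachtmann, Nucl. Phys. B63 (1973) 237.

[15] S. Caron-Huot and M. Wilhelm, JHEP 12 (2016) 010.

[16] T. Harmark and N. Wintergerst, Phys. Rev. Lett. 124 (2020) 171602; S. Baiguera, T. Harmark and N. Wintergerst, arXiv:2009.03799.

[17] M. Kashiwara and M. Vergne, Invent. Math. 44 (1978) 1; B. Henning and T. Melia, arXiv:1902.06747.

[18] V.M. Braun and I.E. Filyanov, Z. Phys. C48 (1990) 239.

[19] J. Polchinski and M.J. Strassler, JHEP 05 (2003) 012.

[20] S. Choi, T. Hatsuda, Y. Koike and S.H. Lee, hep-ph/9303272.

[21] V. Enss, Commun. Math. Phys. 52 (1977) 233; B. Simon, Commun. Math. Phys. 55 (1977) 259.

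[22] E. Gardi, G.P. Korchemsky, D.A. Ross and S. Tafat, hep-ph/0203161.
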